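\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\FD}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cum}{\operatorname{cum}}

\begin{document}

\title{Zeros of theta series and the Gaussian entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
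We study the zeros of the cuspidal part of the theta series of an even
unimodular lattice of rank $2k$. For almost all lattices we find their limit
distribution as $k\to\infty$: below height $e/2$ it is hyperbolic area, and
above that height it is carried by a Szeg\H{o} curve and a vertical line. In
the lower region we prove the predictions of the random wave model. The local
statistics are those of the zeros of the Gaussian entire function, and the
number of zeros on the unit arc is asymptotic to $\frac{\log 3}{4\pi}\sqrt k$.

The main step is a central limit theorem for theta series. We obtain it from
Siegel's formula, through a bound of Brascamp--Lieb type for the contribution
of each rational Lagrangian subspace.
\end{abstract}
\maketitle

\section{Introduction}

A nonzero modular form of weight $k$ for $\Gamma=\SL(2,\Z)$ has about $k/12$
zeros, shared between the cusp and the standard fundamental domain $\FD$. We
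write $\tau=x+iy$ and $q=e^{2\pi i\tau}$.

Three kinds of behaviour have been found as $k\to\infty$. The zeros of the
Eisenstein series $E_k$ lie on the arc
$\mathcal C=\{e^{i\theta}:\pi/2\le\theta\le 2\pi/3\}$, by the theorem of Rankin
and Swinnerton-Dyer \cite{RSD}. The zeros of cuspidal Hecke eigenforms
equidistribute for hyperbolic area \cite{R05,HS}. For forms vanishing to very
high order at the cusp, Rudnick \cite{R23} showed that the zeros are governed
by the truncated exponential polynomial, and Chiriac and Jorza \cite{CJ}
connected them with the Szeg\H{o} curve.

When the zeros fill a region, one wants to know how they are arranged at the
scale $k^{-1/2}$ of their mean spacing. The random wave model \cite{Han,NV}
predicts the statistics of the zeros of the \emph{Gaussian entire function}
\begin{equation}\label{GEF}
\sum_{n\ge0}a_n\frac{z^n}{\sqrt{n!}},
\end{equation}
where the $a_n$ are independent standard complex Gaussians. On the three
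geodesic segments where $j$ is real, the Gaussian model of Ghosh and Sarnak
\cite{GS} predicts $\sqrt k/2\pi$ zeros per unit of hyperbolic length. As far
as we know, neither prediction has been verified on a fixed part of $\FD$ for
an arithmetically defined family of forms for $\Gamma$.

We prove both predictions for the cusp forms attached to even unimodular
lattices. These are not in general Hecke eigenforms, and our results do not
settle the corresponding conjectures for eigenforms.

Let $4\mid k$. Choose an even unimodular lattice $L\subset\R^{2k}$ at random,
giving each isometry class a probability proportional to
$1/|\mathrm{Aut}(L)|$. Its theta series
\[
\Theta_L(\tau)=\sum_{v\in L}e^{\pi i\tau|v|^2}=\sum_{n\ge0}r_L(n)q^n
\]
has mean $E_k$, and our object is the cusp form
\[
g_L=\Theta_L-E_k .
\]
Its coefficients are the error terms in the classical asymptotic formula for
$r_L(n)$. If $g_L=0$ we agree that it has no zeros. The probability of this
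event tends to zero.

Let $y_1=3.167\dots$ be the root of $y^2+\frac14=e^{2y/e}$ with $y>e$, and put
\begin{gather*}
\FD_0=\{\tau\in\FD:\ y<e/2\},\qquad
\mathcal L=\{-\tfrac12+iy:\ y\ge y_1\},\\
\mathcal S=\{\tau:\ |\tau|=e^{y/e},\ e\le y\le y_1\}.
\end{gather*}
In the variable $w=\tau/ie$, the curve $\mathcal S$ is a piece of the unbounded
part of the Szeg\H{o} curve $|we^{1-w}|=1$. Define
\[
\mu=\frac3\pi\,\frac{dx\,dy}{y^2}\bigg|_{\FD_0}
+\frac6\pi\Big|\frac1\tau+\frac ie\Big|\,|d\tau|\,\bigg|_{\mathcal S}
+\frac6\pi\,\frac{dy}{y^2+\frac14}\bigg|_{\mathcal L}.
\]
This is a probability measure, whose three parts have masses close to
$0.297$, $0.105$ and $0.598$.

\begin{thm}\label{thm:global}
For every bounded continuous function $h$ on $\Gamma\backslash\HH$,
\[
\frac{12}{k}\sum_{\tau\in\FD,\ g_L(\tau)=0}h(\tau)\longrightarrow\int h\,d\mu
\]
in probability as $k\to\infty$. The zeros are weighted as in the valence
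formula.
\end{thm}

To describe the local statistics, magnify a neighbourhood of $\tau$ by the map
\[
m_\tau(z)=\frac{\tau-\bar\tau z/\sqrt k}{1-z/\sqrt k},\qquad |z|<\sqrt k,
\]
and let $\mathcal Z_L(\tau)$ be the counting measure of the zeros of
$g_L\circ m_\tau$. Let $\mathcal Z$ be the counting measure of the zeros of
\eqref{GEF}. The next theorem says that a single typical form, viewed from a
random point of $\FD_0$, has the zero process $\mathcal Z$.

\begin{thm}\label{thm:local}
Let $\nu$ be an absolutely continuous probability measure on $\FD_0$, and let
$\Psi$ be a bounded function of locally finite measures on $\C$, continuous for
the vague topology. Then, in probability,
\[
\int\Psi(\mathcal Z_L(\tau))\,d\nu(\tau)\longrightarrow\E\,\Psi(\mathcal Z).
\]
\end{thm}

\begin{thm}\label{thm:real}
Let $I\subset\FD_0$ be a compact segment, of hyperbolic length $|I|$, lying on
$\mathcal C$ or on one of the lines $x=0$, $x=-\frac12$. If $N_L(I)$ is the
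number of zeros of $g_L$ on $I$, then in probability
\[
\frac{N_L(I)}{\sqrt k}\longrightarrow\frac{|I|}{2\pi}.
\]
In particular $N_L(\mathcal C)/\sqrt k\to(\log3)/4\pi$.
\end{thm}

The theta series itself is much simpler, because $E_k$ dominates.

\begin{prop}\label{prop:theta}
With probability $1-O(k\,3^{-k/2})$, all the zeros of $\Theta_L$ in $\FD$ lie
on $\mathcal C$.
\end{prop}

Special lattices can behave differently: see Raveh \cite{Rav} for the family
$D_n^+$.

Our results rest on a central limit theorem for
\[
G(\tau)=(2y)^{k/2}g_L(\tau)
\]
in the region
$\mathcal G=\{\tau:\im\gamma\tau<e/2\text{ for all }\gamma\in\Gamma\}$. The
covariance of $G$ is essentially the Bergman kernel of the space of cusp forms
(Lemma~\ref{lem:cov}). Throughout, $\kappa$ denotes a positive constant,
independent of $k$, which may change from line to line.

\begin{thm}\label{thm:clt}
Let $\Omega\subset\mathcal G$ be compact. There are random variables
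$\widetilde G(\tau)$, $\tau\in\Omega$, of mean zero, such that uniformly on
$\Omega$:
\begin{enumerate}
\item $\E|G(\tau)-\widetilde G(\tau)|\ll e^{-\kappa k}$;
\item the joint second moments of the $\widetilde G(\tau)$ and their complex
conjugates agree with those for $G$ up to $O(e^{-\kappa k})$;
\item for each $m\ge3$, their joint cumulants of order $m$ are
$O_m(e^{-\kappa_mk})$, with $\kappa_m>0$.
\end{enumerate}
\end{thm}

The closest earlier result that we know is the central limit theorem of
Str\"ombergsson and S\"odergren \cite{SS} for the number of points of a
Haar-random lattice in a ball of subexponential volume, proved by computing
moments with Rogers' formula. We also use moments, with Siegel's formula in
place of Rogers'. However, exponentially many lattice vectors contribute to
$G(\tau)$, and its moment expansion contains exponentially large terms. We
show that all of them disappear once short vectors are discarded at each cusp.
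The terms are indexed by Lagrangian subspaces, and the key is a dichotomy for
such subspaces, proved in \S\ref{sec:lag}. We prove Theorem~\ref{thm:clt} in
\S\ref{sec:clt} and derive the results on zeros in \S\ref{sec:zeros}.

\section{Background on theta series}

\subsection{Siegel's formula}
For $Z$ in the Siegel upper half-space of degree $m$, put
$\Phi_Z(X)=e^{\pi i\tr(XZX^t)}$, where $X\in\R^{2k\times m}$. Siegel's theorem
\cite{Sie} states that for $k>m+1$
\begin{equation}\label{siegel}
\E\sum_{X\in L^m}\Phi_Z(X)=\sum_\gamma\det(CZ+D)^{-k}.
\end{equation}
Here $\gamma=\big(\begin{smallmatrix}*&*\\C&D\end{smallmatrix}\big)$ runs over
$\Symp(2m,\Z)$ modulo the subgroup $C=0$ on the left, and the series converges
absolutely. For $m=1$ this is $\E\,\Theta_L=E_k$, so for $n\ge1$
\begin{equation}\label{rbar}
\bar r(n):=\E\,r_L(n)=\frac{(2\pi)^k\sigma_{k-1}(n)}{\zeta(k)(k-1)!}
\asymp\frac{\sqrt k}{n}\Big(\frac{2\pi en}{k}\Big)^k .
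\end{equation}
The defining series of $E_k$ gives
\begin{equation}\label{Ebound}
|E_k(\tau)-1|\ll|\tau|^{-k}
\end{equation}
on compact subsets of the positive imaginary axis and of
$\{|x|\le\frac12,\ y\ge1\}$.

\subsection{The ambiguity function}
For a Schwartz function $\Phi$ on $\R^{2k\times m}$, set
\[
\A_\Phi(\xi,u)=\int\Phi(X+\tfrac u2)\overline{\Phi(X-\tfrac u2)}\,
e^{-2\pi i\tr(\xi^tX)}\,dX .
\]
Plancherel's theorem and Fourier inversion give
\begin{equation}\label{moyal}
\|\A_\Phi\|_2=\|\Phi\|_2^2,\qquad \int\A_\Phi(\xi,0)\,d\xi=|\Phi(0)|^2 .
\end{equation}
We regard $w=(\xi,u)$ as a $2k$-tuple of column vectors in $\R^{2m}$. Each
$\gamma\in\Symp(2m,\Z)$ has a unitary operator $\omega(\gamma)$, preserving
Schwartz space, with
\begin{equation}\label{weil}
\omega(\gamma)\Phi_Z=\det(CZ+D)^{-k}\Phi_{\gamma Z},\qquad
\A_{\omega(\gamma)\Phi}(w)=\A_\Phi(\gamma^{-1}w).
\end{equation}
This is the Weil representation. It suffices to check \eqref{weil} on the
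generators $\big(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\big)$ and
$\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$, which act by
multiplication by $e^{\pi i\tr(XBX^t)}$ and by the Fourier transform.

Our test functions will lie in the linear span $\mathcal T$ of the Gaussians
\[
\varphi_\tau(v)=(2y)^{k/2}e^{\pi i\tau|v|^2},\qquad v\in\R^{2k}.
\]
These have $\|\varphi_\tau\|_2=1$ and
$\overline{\varphi_\tau}=\varphi_{-\bar\tau}$, and
\begin{equation}\label{ambgauss}
\A_{\varphi_\tau}(w)=e^{-\pi|w|_\tau^2/2},\qquad
|(\xi,u)|_\tau^2=|\xi-\tau u|^2/y .
\end{equation}
As $\tau$ varies, $|\cdot|_\tau^2$ runs over all positive binary quadratic
forms of determinant one.

The operators $\omega(\gamma)$ give a representation of $\Gamma$ on
$\mathcal T$, and $\omega(\gamma)\varphi_\tau$ is $\varphi_{\gamma\tau}$ times
a constant of modulus one. Let
$\gamma=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$. If $c=0$ then
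$|\omega(\gamma)\varphi|=|\varphi|$. If $c\ne0$ then $\omega(\gamma)$ acts on
$\mathcal T$ with the kernel
$|c|^{-k}e^{\pi i(a|v|^2-2v\cdot v'+d|v'|^2)/c}$, whence
\begin{equation}\label{dispersive}
\|\omega(\gamma)\varphi\|_\infty\le\|\varphi\|_1\qquad(c\ne0).
\end{equation}
For $\varphi\in\mathcal T$ define
\[
\|\varphi\|_*=\sup_{\gamma\in\Gamma}\|\omega(\gamma)\varphi\|_\infty,\qquad
S(\varphi)=\sum_{v\in L}\varphi(v)-\E\sum_{v\in L}\varphi(v).
\]
Thus $S(\varphi_\tau)=G(\tau)$, and the modularity of $g_L$ says that
$S(\omega(\gamma)\varphi)=S(\varphi)$.

\subsection{Cumulants}
Write the symplectic space $\Q^{2m}$ as $V_1\oplus\dots\oplus V_m$, where $V_i$
is the plane with coordinates $(\xi_i,u_i)$, and let $\pi_i$ be the projection
to $V_i$. The map $\gamma\mapsto W=\gamma^{-1}\{u=0\}$ identifies the cosets in
\eqref{siegel} with the Lagrangian subspaces of $\Q^{2m}$. For
$\varphi_i\in\mathcal T$ put
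\[
\Lambda_W(\varphi_1,\dots,\varphi_m)
=\big(\omega(\gamma)(\varphi_1\otimes\dots\otimes\varphi_m)\big)(0).
\]
Taking $Z$ diagonal in \eqref{siegel} gives
$\E\prod_i\sum_{v\in L}\varphi_i(v)=\sum_W\Lambda_W$.

Call $W$ \emph{connected} if it is not the direct sum of its intersections with
$\bigoplus_{i\in I}V_i$ and $\bigoplus_{i\notin I}V_i$ for any nonempty proper
subset $I$. The sets $I$ along which $W$ does split form a Boolean algebra, so
$W$ is uniquely a direct sum of connected Lagrangians. The determinant in
\eqref{siegel}, and hence $\Lambda_W$, factors accordingly. By the relation
between moments and cumulants, for $m\ge2$
\begin{equation}\label{cumulant}
\cum\big(S(\varphi_1),\dots,S(\varphi_m)\big)
=\sum_{W\text{ connected}}\Lambda_W(\varphi_1,\dots,\varphi_m).
\end{equation}

For a subspace $W$ of some $\Q^r$, the symbol $\int_W$ will mean integration
over $(W\otimes\R)^{2k}$, normalized so that the integer points have covolume
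one. Quotients carry the quotient measure. By \eqref{moyal} and \eqref{weil},
\begin{equation}\label{square}
|\Lambda_W(\varphi_1,\dots,\varphi_m)|^2
=\int_W\prod_{i=1}^m\A_{\varphi_i}(\pi_iw)\,dw .
\end{equation}
For $\boldsymbol\tau=(\tau_1,\dots,\tau_m)$, give $V_i$ the metric
$|\cdot|_{\tau_i}$ and let $H_{\boldsymbol\tau}(W)$ be the covolume of
$W\cap\Z^{2m}$. Then \eqref{ambgauss} and \eqref{square} give
\begin{equation}\label{height}
|\Lambda_W(\varphi_{\tau_1},\dots,\varphi_{\tau_m})|
=\big(2^{m/2}/H_{\boldsymbol\tau}(W)\big)^k .
\end{equation}
For $\boldsymbol\tau$ in a compact set, $H_{\boldsymbol\tau}$ is comparable to
$H=H_{(i,\dots,i)}$. The absolute convergence of \eqref{siegel} in weight $4m$
shows that only finitely many $W$ have $H(W)\le T$, and that for $k\ge4m$
\begin{equation}\label{tail}
\sum_{H_{\boldsymbol\tau}(W)\ge T}H_{\boldsymbol\tau}(W)^{-k}\ll_mT^{4m-k},
\end{equation}
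locally uniformly in $\boldsymbol\tau$.

\subsection{The covariance}

\begin{lem}\label{lem:cov}
Uniformly for $\tau,\tau'$ in a compact subset of $\HH$,
\[
\E\,G(\tau)\overline{G(\tau')}
=\sum_{\gamma\in\Gamma}
\bigg(\frac{2\sqrt{yy'}}{(\gamma\tau-\bar\tau')(c\tau+d)}\bigg)^k+O(2^{-k}).
\]
The term of $\gamma$ has modulus $\cosh(\frac12\dist(\gamma\tau,\tau'))^{-k}$.
In particular $\E|G(\tau)|^2\ll1$.
\end{lem}

\begin{proof}
Let $m=2$. A connected $W$ meets neither $V_1$ nor $V_2$, so it is the graph of
a rational matrix of determinant $-1$. Let $n$ be the index of
$\pi_1(W\cap\Z^4)$ in $\Z^2$. A sum of two positive binary forms of determinant
one has determinant at least $4$, so $H_{\boldsymbol\tau}(W)\ge2n$. By
\eqref{height} and \eqref{tail}, the terms with $n\ge2$ contribute $O(2^{-k})$.

The subspaces with $n=1$ are the graphs of integer matrices. They are permuted
simply transitively by $\Gamma$ acting on $V_1$. One of them has
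$C=\big(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\big)$ and
$D=\big(\begin{smallmatrix}0&0\\-1&1\end{smallmatrix}\big)$, so that
$\det(CZ+D)=\tau_1+\tau_2$. Now take $(\tau_1,\tau_2)=(\tau,-\bar\tau')$ in
\eqref{cumulant}.
\end{proof}

The terms with $\dist(\gamma\tau,\tau')$ bounded below add up to
$O(e^{-\kappa k})$. Since $G(\tau')=\overline{G(-\bar\tau')}$, the lemma also
computes $\E\,G(\tau)G(\tau')$.

\section{Lagrangian subspaces}\label{sec:lag}

\subsection{A Brascamp--Lieb inequality}
We use a theorem of Christ, Demmel, Knight, Scanlon and Yelick
\cite[Theorem 1.3]{CDKSY}, with all exponents equal to $2$. Let $M$ be a free
abelian group of finite rank, and let $p_i:M\to\Z^{r_i}$ be homomorphisms such
that
\begin{equation}\label{rankcond}
\rk M'\le\tfrac12\sum_i\rk p_i(M')\quad\text{for every subgroup }M'\subset M.
\end{equation}
Then for all $f_i\ge0$,
\begin{equation}\label{BLdisc}
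\sum_{w\in M}\prod_if_i(p_iw)\le\prod_i\|f_i\|_{\ell^2}.
\end{equation}
It is essential for us that the constant is $1$. Applying \eqref{BLdisc} to one
coordinate at a time extends it to $M^{2k}$. Suppose also that
$\rk M=\frac12\sum r_i$. Then, replacing $f_i(w)$ by $f_i(\epsilon w)$ and
letting $\epsilon\to0$, we obtain
\begin{equation}\label{BL}
\int_{(M\otimes\R)^{2k}}\prod_if_i(p_iw)\,dw\le\prod_i\|f_i\|_{2}
\end{equation}
for continuous, rapidly decreasing $f_i\ge0$, where $M^{2k}$ has covolume one.

\subsection{The dichotomy}
Call a Lagrangian $W$ \emph{balanced} if
$\dim W'\le\frac12\sum_i\dim\pi_i(W')$ for every subspace $W'\subset W$.

For example, every connected $W$ with $m=2$ is balanced. The subspace
$\{\sum\xi_i=0,\ u_1=\dots=u_m\}$ is not balanced when $m\ge3$. For this
subspace $\Lambda_W=\int\prod\varphi_i(v)\,dv$, which equals $(4/3)^k$ when
$m=6$ and every $\varphi_i$ is the Gaussian with $\tau=\sqrt{-1}$.

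\begin{prop}\label{prop:dichotomy}
Let $\varphi_1,\dots,\varphi_m\in\mathcal T$.
\begin{enumerate}
\item If $W$ is balanced, then $|\Lambda_W|\le\prod_i\|\varphi_i\|_2$.
\item If $W$ is not balanced, there is a nonempty set $J$ of indices such that
\[
|\Lambda_W|\le\prod_{i\in J}\|\varphi_i\|_*\prod_{i\notin J}\|\varphi_i\|_2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{square}, \eqref{BL} and \eqref{moyal}. We prove
(2) in three steps.

\emph{Step 1: an extremal subspace.} For subspaces of the form
$U=\bigoplus U_i$ with $U_i\subset V_i$, put
\[
\delta(U)=\dim(W\cap U)-\tfrac12\dim U .
\]
As $W$ is not balanced, the maximum of $\delta$ is positive. We have
\[
\delta(U\cap U')+\delta(U+U')\ge\delta(U)+\delta(U'),
\]
so there is a smallest maximizer $U$. Let $\perp$ denote the symplectic
complement. Since $W\cap U^\perp=(W+U)^\perp$,
\begin{equation}\label{perp}
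\dim(W\cap U^\perp)=m-\dim U+\dim(W\cap U),
\end{equation}
and therefore $\delta(U^\perp)=\delta(U)$. Hence $U\subset U^\perp$. So $U$ is a
sum of lines $U_i\subset V_i$, with $i$ in some set $I$.

By \eqref{weil}, the integral \eqref{square} is unchanged if we replace
$\varphi_i$ by $\omega(\gamma_i)\varphi_i$ and move $W$ by
$\bigoplus\gamma_i$, where $\gamma_i\in\Gamma$. Both norms in the statement are
unchanged too. We may thus assume that $U_i$ is the $\xi_i$-axis for $i\in I$.
Let $K=W\cap U\subset\Q^I$, and let $K^\circ\subset\Q^I$ be its annihilator for
the dot product. Since $\delta(U)>0$,
\begin{equation}\label{dense}
2\dim K^\circ<|I|.
\end{equation}

\emph{Step 2: integration in stages.} Put $W_1=W\cap U^\perp$. We compute
\eqref{square} along the filtration $K\subset W_1\subset W$.

Translation by $K$ affects only the factors with $i\in I$. For a Schwartz
function $f$ we have $\int_K\hat f=\int_{K^\circ}f$, as one sees by making $K$
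a coordinate subspace with a unimodular integer matrix. Hence
\[
\Big|\int_K\prod_{i\in I}\A_{\varphi_i}(\xi_i+z_i,u_i)\,dz\Big|
\le h(u):=\int_{K^\circ}\prod_{i\in I}
|\varphi_i(v_i+\tfrac{u_i}2)\varphi_i(v_i-\tfrac{u_i}2)|\,dv .
\]

The vector $u=(u_i)_{i\in I}$ is constant on cosets of $W_1$. If
$K\subset W'\subset W_1$, then $W'$ lies in
$U'=U\oplus\bigoplus_{i\notin I}\pi_i(W')$, and $\delta(U')\le\delta(U)$ gives
\[
\dim(W'/K)\le\tfrac12\sum_{i\notin I}\dim\pi_i(W').
\]
Also $\dim(W_1/K)=m-|I|$ by \eqref{perp}. So \eqref{BL} applies to the lattice
$(W_1\cap\Z^{2m})/(K\cap\Z^{2m})$, the maps $\pi_i$ with $i\notin I$, and any
translates of the functions $|\A_{\varphi_i}|$. It bounds the integral of
$\prod_{i\notin I}|\A_{\varphi_i}|$ over each coset of $W_1/K$ by
$\prod_{i\notin I}\|\varphi_i\|_2^2$.

Finally, $w\mapsto u$ embeds $W/W_1$ in $K^\circ$ because $W$ is isotropic, and
it is onto by \eqref{perp}. It sends integer points to integer points, so the
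quotient measure is at most the measure of $K^\circ$. Since
$\int_{K^\circ}h=(\int_{K^\circ}\prod_{i\in I}|\varphi_i|)^2$, we conclude that
\begin{equation}\label{reduced}
|\Lambda_W|\le\prod_{i\notin I}\|\varphi_i\|_2
\int_{K^\circ}\prod_{i\in I}|\varphi_i(v_i)|\,dv .
\end{equation}

\emph{Step 3: two disjoint bases.} The coordinates $v_i$, $i\in I'\subset I$,
viewed as linear forms on $K^\circ$, have rank
$\varrho(I')=|I'|-\dim(K\cap\Q^{I'})$. By Edmonds' theorem \cite{Edm}, a family
of vectors indexed by $I$ contains two disjoint bases of its span if and only
if
\[
|I\setminus I'|\ge2(\varrho(I)-\varrho(I'))\quad\text{for all }I'\subset I.
\]
Here this condition reads $\delta(\bigoplus_{i\in I'}U_i)\le\delta(U)$, which
holds. Let $I_1,I_2$ be two such bases, and let $J=I\setminus(I_1\cup I_2)$.
By \eqref{dense}, $J$ is nonempty.

In \eqref{reduced}, bound the factors with $i\in J$ by their suprema, and apply
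Cauchy--Schwarz to separate $I_1$ from $I_2$. The coordinates in $I_j$ are given
by an integer matrix with nonzero determinant, so
\[
\int_{K^\circ}\prod_{i\in I_j}|\varphi_i(v_i)|^2\,dv
\le\prod_{i\in I_j}\|\varphi_i\|_2^2 .
\]
This proves (2).
\end{proof}

\subsection{The case of equality}

\begin{prop}\label{prop:strict}
If $m\ge3$ and $W$ is balanced and connected, then
$H_{\boldsymbol\tau}(W)>2^{m/2}$ for all $\boldsymbol\tau\in\HH^m$.
\end{prop}

\begin{proof}
By \eqref{height} and Proposition~\ref{prop:dichotomy}(1),
$H_{\boldsymbol\tau}(W)\ge2^{m/2}$ everywhere. Suppose that equality holds at
$\boldsymbol\tau$. Extend scalars to $\R$, use the metric defined by
$\boldsymbol\tau$, and let $P$ be the orthogonal projection onto $W$, with
diagonal blocks $P_{ii}$.

If the metric on $V_i$ is varied in the direction of a traceless symmetric
operator $B$, the derivative of $\log H_{\boldsymbol\tau}(W)^2$ is
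$\tr(P_{ii}B)$. We are at a minimum, so $P_{ii}$ is a scalar. Let $R$ be
rotation by a right angle in each $V_i$, oriented by the symplectic form. Then
$RW$ is the orthogonal complement of $W$, so $P+RPR^{-1}=1$ and
$P_{ii}=\frac12$. Thus
\begin{equation}\label{half}
|Pv|^2=\tfrac12|v|^2\qquad(v\in V_i).
\end{equation}

Let $M=W\cap\Z^{2m}$ and $M_i=V_i\cap\Z^{2m}$. Apply \eqref{BLdisc} with
$f_i(w)=e^{-\pi^2|w|^2/2s}$, and use Poisson summation on both sides. Because
$M$ has covolume $2^{m/2}$ and $M_i$ has covolume $1$, the constant factors
cancel, leaving
\[
\sum_{u\in M^*}e^{-2s|u|^2}\le\prod_{i=1}^m
\Big(\sum_{v\in M_i^*}e^{-s|v|^2}\Big)^{1/2}\qquad(s>0),
\]
where $*$ denotes the dual lattice. Let $\mathcal V$ be the set of shortest
nonzero vectors in $\bigcup M_i^*$, and let $a$ be their squared length. As
$s\to\infty$ the right side is $1+(\frac12|\mathcal V|+o(1))e^{-sa}$. Since
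$P\mathcal V\subset M^*$, the left side is at least $1+|P\mathcal V|e^{-sa}$ by
\eqref{half}. Hence $Pv=Pv'$ for two distinct $v,v'\in\mathcal V$. By
\eqref{half}, they lie in different planes $V_i$ and $V_j$.

Now $v-v'$ is orthogonal to $W$, so $R(v-v')\in W$. Also
$|P(v+v')|^2=2a=|v+v'|^2$, so $v+v'\in W$. These two vectors are independent,
so $W\cap(V_i\oplus V_j)$ is Lagrangian in $V_i\oplus V_j$. As $W$ lies in the
symplectic complement of this plane, $W$ splits along $\{i,j\}$. This
contradicts connectedness.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

\subsection{Removing short vectors}
The norm $\|\varphi_\tau\|_*$ is exponentially large. We make it exponentially
small by a negligible modification. This is where the height $e/2$ enters.

\begin{lem}\label{lem:cut}
Let $\Omega\subset\mathcal G$ be compact. There are a constant $C_0$, a compact
set $\Omega'\subset\HH$, and functions $\tilde\varphi_\tau\in\mathcal T$ such
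that, uniformly for $\tau\in\Omega$:
\begin{enumerate}
\item $\tilde\varphi_\tau=\sum_jc_j\varphi_{\tau_j}$ with $\tau_j\in\Omega'$
and $\sum|c_j|\le C_0^k$;
\item each of $\|\tilde\varphi_\tau\|_*$,
$\|\tilde\varphi_\tau-\varphi_\tau\|_2$ and
$\E|S(\tilde\varphi_\tau-\varphi_\tau)|$ is $O(e^{-\kappa k})$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $Y<e/2$ with $\im\gamma\tau\le Y$ for all $\tau\in\Omega$ and
$\gamma\in\Gamma$. The function
\[
\beta(y)=\tfrac12\log(2y)-y/e
\]
is negative except at $y=e/2$. Fix $\eta>0$ such that $\beta(y)+e\eta<0$ on
$[\frac14,Y]$. Write $t=\pi|v|^2/k$, and put $t_0=1/e$ and $t_1=t_0+\eta$.

Let $p$ be the midpoint of $e^{-t_1}$ and $e^{-t_0}$. For a large fixed integer
$B$, define
\[
\chi(v)=\sum_{pBk\le j\le Bk}\binom{Bk}{j}e^{-jt}(1-e^{-t})^{Bk-j}.
\]
This is a binomial tail probability, so $0\le\chi\le1$. By Hoeffding's
inequality, we can choose $B$ so that $1-\chi\le e^{-2k}$ for $t\le t_0$ and
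$\chi\le e^{-2k}$ for $t\ge t_1$.

Let $\sigma\in\HH$ have imaginary part $y\in[\frac14,Y]$, so that
$|\varphi_\sigma|=(2y)^{k/2}e^{-kyt}$. Then $\chi\varphi_\sigma$ is a linear
combination of the $\varphi_{\sigma+ij/k}$, $0\le j\le Bk$, with coefficients
of total modulus at most $3^{Bk}$. We claim that
\begin{equation}\label{four}
\|(1-\chi)\varphi_\sigma\|_\infty+\|\chi\varphi_\sigma\|_1
+\|\chi\varphi_\sigma\|_2+\E|S(\chi\varphi_\sigma)|\ll e^{-\kappa k}.
\end{equation}
The first term is at most $\max(e^{k/2-2k},e^{k\beta(y)})$. For $t\le t_1$ we
have $e^{-kyt}\le e^{k(e-y)t_1}e^{-ket}$, so everywhere
\begin{equation}\label{majorant}
|\chi\varphi_\sigma|\le e^{k(\beta(y)+e\eta+1)}e^{-\pi e|v|^2}
+e^{-2k}(2y)^{k/2}e^{-\pi y|v|^2}.
\end{equation}
The integral of the right side is
$e^{k(\beta(y)+e\eta)}+e^{-2k}(2/y)^{k/2}\ll e^{-\kappa k}$. By \eqref{Ebound},
its expected sum over $L\setminus\{0\}$ obeys the same bound. The zero vector
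does not contribute to $S$, so this handles the second and fourth terms. For
the third, we use $2y<e$ to write $e^{-2kyt}\le e^{k(e-2y)t_1}e^{-ket}$ when
$t\le t_1$. This gives
\[
\|\chi\varphi_\sigma\|_2^2\le e^{k(2\beta(y)+e\eta)}+e^{-4k},
\]
and \eqref{four} follows.

Let $\Gamma_\infty$ be the upper triangular subgroup of $\Gamma$. For
$\tau\in\Omega$, let $\mathcal R$ be a set of representatives for the cosets
$\Gamma_\infty\gamma$ with $\im\gamma\tau\ge\frac14$, chosen with
$|\re\gamma\tau|\le\frac12$. All the sets $\mathcal R$ lie in one finite subset
of $\Gamma$. Put
\[
\tilde\varphi_\tau=\varphi_\tau-\sum_{\gamma\in\mathcal R}
\omega(\gamma)^{-1}\big(\chi\cdot\omega(\gamma)\varphi_\tau\big).
\]
Then (1) is clear. The last two bounds in (2) follow from \eqref{four}, since
$\omega(\gamma)$ preserves both $S$ and the $L^2$ norm.

It remains to bound $\omega(\gamma')\tilde\varphi_\tau$ for $\gamma'\in\Gamma$.
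The terms with $\gamma'\notin\Gamma_\infty\gamma$ are $O(e^{-\kappa k})$ by
\eqref{dispersive} and \eqref{four}. If $\gamma'\in\Gamma_\infty\gamma$ for
some $\gamma\in\mathcal R$, what is left has modulus
$(1-\chi)|\varphi_{\gamma\tau}|\ll e^{-\kappa k}$. Otherwise what is left is
$\omega(\gamma')\varphi_\tau$, of modulus at most
$(2\im\gamma'\tau)^{k/2}\le2^{-k/2}$.
\end{proof}

\subsection{Estimating the cumulants}
Set $\widetilde G(\tau)=S(\tilde\varphi_\tau)$. Part (1) of
Theorem~\ref{thm:clt} is contained in Lemma~\ref{lem:cut}. The complex
conjugate of $\tilde\varphi_\tau$ satisfies the lemma at the point $-\bar\tau$,
so conjugates need no separate treatment.

Fix $m\ge2$ and apply \eqref{cumulant} with
$\varphi_i=\tilde\varphi_{\tau_i}$. By Lemma~\ref{lem:cut}(1) and
\eqref{height}, $|\Lambda_W|\le(C_1/H(W))^k$, where $C_1$ depends only on $m$
and $\Omega$. By \eqref{tail}, the terms with $H(W)\ge2C_1$ contribute
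$O(2^{-k})$. There remain finitely many $W$, independent of $k$.

If $W$ is not balanced, then $\Lambda_W\ll e^{-\kappa k}$ by
Proposition~\ref{prop:dichotomy}(2) and Lemma~\ref{lem:cut}(2). If $W$ is
balanced, multilinearity and Proposition~\ref{prop:dichotomy}(1) give
\begin{equation}\label{swap}
\Lambda_W(\tilde\varphi_{\tau_1},\dots,\tilde\varphi_{\tau_m})
=\Lambda_W(\varphi_{\tau_1},\dots,\varphi_{\tau_m})+O(e^{-\kappa k}).
\end{equation}
For $m\ge3$ the main term is exponentially small, by \eqref{height},
Proposition~\ref{prop:strict} and compactness. This proves part (3). For $m=2$
every connected $W$ is balanced, and the same tail estimate holds for the
$\varphi_{\tau_i}$, so \eqref{swap} proves part (2). \qed

\section{Back to the zeros}\label{sec:zeros}

With $\zeta=z/\sqrt k$, define the holomorphic function
\[
F_\tau(z)=2^{-1/2}(2y)^{k/2}(1-\zeta)^{-k}g_L(m_\tau(z)).
\]
Then
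\begin{equation}\label{FG}
|F_\tau(z)|=2^{-1/2}(1-|\zeta|^2)^{-k/2}|G(m_\tau(z))|.
\end{equation}
We have the identity
\[
m_\tau(z)-\overline{m_\tau(z')}
=\frac{2iy(1-\zeta\bar\zeta')}{(1-\zeta)(1-\bar\zeta')}.
\]
If $\tau$ is not an elliptic point and $z,z'$ are bounded, only $\gamma=\pm1$
matter in Lemma~\ref{lem:cov}, and we get
\begin{equation}\label{localcov}
\E\,F_\tau(z)\overline{F_\tau(z')}=(1-z\bar z'/k)^{-k}+o(1)
\longrightarrow e^{z\bar z'}.
\end{equation}
These second moments are locally bounded. By the mean value inequality and
Montel's theorem, the laws of $F_\tau$ are therefore tight for locally uniform
convergence. If $\tau\in\FD_0$, Theorem~\ref{thm:clt} and the method of moments
show that every limit is a centred Gaussian function. The same holds jointly
for several base points.

\subsection{Proof of Theorem~\ref{thm:local}}
Let $\tau$ be an interior point of $\FD_0$ off the imaginary axis. It is not
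equivalent to $-\bar\tau$, so $\E\,F_\tau(z)F_\tau(z')\to0$. Together with
\eqref{localcov}, this identifies the limit of $F_\tau$ as \eqref{GEF}. If
$\tau'\ne\tau,-\bar\tau$ is another such point, all covariances between
$F_\tau$ and $F_{\tau'}$ tend to zero, so the two limits are independent.

By Hurwitz's theorem, $(\mathcal Z_L(\tau),\mathcal Z_L(\tau'))$ converges in
law to two independent copies of $\mathcal Z$, for almost every pair
$(\tau,\tau')$. By dominated convergence,
$\int\Psi(\mathcal Z_L(\tau))\,d\nu$ has mean tending to $\E\,\Psi(\mathcal Z)$
and variance tending to zero. \qed

\subsection{Proof of Theorem~\ref{thm:real}}
For $\tau\in I$, let $n(\tau)$ count the zeros of $g_L$ which lie on the
geodesic containing $I$, at distance at most $1/\sqrt k$ from $\tau$. If
$\tau_-,\tau_+$ are the endpoints of $I$ and $ds$ is hyperbolic length, then
\begin{equation}\label{count}
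N_L(I)=\frac{\sqrt k}{2}\int_In(\tau)\,ds+O\big(n(\tau_-)+n(\tau_+)\big).
\end{equation}

Let $\tau$ be interior to $I$. Rotate the variable $z$ so that the geodesic
corresponds to the real axis. Since $g_L$ has real coefficients, $F_\tau$
becomes real on that axis after multiplication by a constant of modulus one,
independent of $L$. Neither change affects \eqref{localcov}. So $F_\tau$ now
converges to the series \eqref{GEF} with standard \emph{real} Gaussian
coefficients. The real zeros of this series are almost surely simple and have
density $1/\pi$ \cite{EK}.

Distance $1/\sqrt k$ corresponds to $|z|=\frac12+o(1)$. Hence $n(\tau)$
converges in law to a variable of mean $1/\pi$. Distinct points of $I$ are
inequivalent, so their limits are independent. We will show that
\begin{equation}\label{UI}
\E\,n(\tau)^2\ll1\quad\text{uniformly for }\tau\in I.
\end{equation}
Granting this, apply the variance argument of the previous proof to
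$\min(n(\tau),T)$ and let $T\to\infty$. This gives $\int_In\,ds\to|I|/\pi$ in
probability, and the theorem follows from \eqref{count}. For the last
assertion, note that $|\mathcal C|=\frac12\log3$.

To prove \eqref{UI}, let $\rho$ be an integer with $1\le\rho\le\epsilon\sqrt k$.
Here $\epsilon$ is so small that the points $m_\tau(z)$, $|z|\le6\rho$, stay in
a fixed compact subset of $\mathcal G$. Put
\[
\tau_j=m_\tau(j)\quad(1\le j\le\rho),\qquad
X=\sum_{j\le\rho}|\widetilde G(\tau_j)|^2 .
\]
The $\tau_j$ lie on a geodesic and are $2/\sqrt k$-separated. By
Lemma~\ref{lem:cov} and Theorem~\ref{thm:clt}(2), the covariance matrix of the
real and imaginary parts of the $\widetilde G(\tau_j)$ has bounded absolute row
sums, and hence bounded eigenvalues. Moreover
$\E|\widetilde G(\tau_j)|^2\ge1$ unless $\tau_j$ is within $O(k^{-1/2})$ of an
elliptic point, so $\E X\ge\rho-O(1)$.

For Gaussian variables with the same covariance, $X$ would be a sum of $2\rho$
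independent squares of Gaussians of bounded variance, and we would have
$\E(X-\E X)^{12}\ll\rho^6$. By Theorem~\ref{thm:clt}(3), the true moment
differs from this by $O(\rho^{12}e^{-\kappa k})$. Thus
$\Prob(X\le\rho/4)\ll\rho^{-6}$. By Theorem~\ref{thm:clt}(1) and \eqref{FG},
\[
\Prob\Big(\max_{|z|\le\rho}|F_\tau(z)|\le\tfrac18\Big)\ll\rho^{-6}.
\]

In the other direction, $\E|F_\tau(z)|^2\ll e^{2|z|^2}$ for $|z|\le6\rho$. By
the mean value inequality, $\max_{|z|\le5\rho}|F_\tau|\le e^{40\rho^2}$ outside
an event of probability $O(e^{-\rho^2})$. Outside both exceptional events,
apply Jensen's formula on a disc of radius $4\rho$, centred at a point of
$|z|\le\rho$ where $|F_\tau|>\frac18$. It gives $n(\tau)\le C\rho^2$ with an
absolute constant $C$. So $\Prob(n(\tau)>C\rho^2)\ll\rho^{-6}$ for
$\rho\le\epsilon\sqrt k$. Since $n(\tau)\ll k$ always, by the valence formula,
\eqref{UI} follows. \qed

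\subsection{Proof of Theorem~\ref{thm:global}}
As in \cite{R05}, we determine the limit of the subharmonic functions
$v_k=\frac1k\log|g_L|$. On the closure of $\FD$ let
\[
V(\tau)=\begin{cases}
-\frac12\log(2y),&y\le e/2,\\
-y/e,&e/2\le y\le e,\\
\max(-y/e,\,-\log|\tau|),&y\ge e.
\end{cases}
\]
Extend $V$ to a continuous function on $\HH$ by requiring $V+\frac12\log y$ to
be $\Gamma$-invariant.

Let $n_1=\lfloor k/(2\pi e)-\sqrt k\rfloor$. By \eqref{rbar},
$\sum_{1\le n\le n_1}\bar r(n)\to0$, while $\bar r(n_1)=e^{o(k)}$. Fix a dense
sequence $\sigma_1,\sigma_2,\dots$ of interior points of $\FD_0$ off the
imaginary axis. If $J_k\to\infty$ slowly enough, the following hold with
probability tending to one:
\begin{enumerate}
\item[(a)] $r_L(n)=0$ for $1\le n\le n_1$;
\item[(b)] $|G(\tau)|\le k^2$ for all $\tau\in\FD$ with $y\le2$;
\item[(c)] $|G(\sigma_j)|\ge1/k$ for $j\le J_k$.
\end{enumerate}
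Indeed, (a) is the first moment argument of Conway and Thompson
\cite[Chapter II]{MH}. For (b), use $\E|G|^2\ll1$ and the mean value inequality
on discs of radius $1/k$. For (c), use the convergence of $G(\sigma_j)$ to a
nondegenerate Gaussian. It is enough to prove the theorem along an arbitrary
sequence of lattices satisfying (a)--(c).

\emph{The upper bound.} We claim that $v_k\le V+o(1)$ locally uniformly. For
$y\le e/2+1/k$ this follows from (b). Write $g_L=\sum a(n)q^n$. Parseval's
identity at height $e/2$ and (b) give
$\sum|a(n)|^2e^{-2\pi en}\le k^4e^{-k}$. For $y\ge e/2+1/k$, Cauchy--Schwarz
then yields
\[
\sum_{n>n_1}|a(n)q^n|\ll k^3e^{-k/2}e^{-2\pi n_1(y-e/2)}=e^{-ky/e+o(k)}.
\]
By (a), the rest of $g_L$ is $-\sum_{1\le n\le n_1}\bar r(n)q^n$. If $y\le e$,
its modulus is at most
\[
e^{2\pi n_1(e-y)}(E_k(ie)-1)\le e^{-ky/e+o(k)},
\]
by \eqref{Ebound}. If $y\ge e$, the same expression bounds
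$\sum_{n>n_1}\bar r(n)|q|^n$. In that case
$g_L=1-E_k+O(e^{-ky/e+o(k)})$, and the claim follows from \eqref{Ebound}.

\emph{The limit.} We use the compactness theorem for subharmonic functions
\cite[Theorem 4.1.9]{Hor}. A sequence which is locally bounded above, and does
not tend locally uniformly to $-\infty$, has a subsequence converging in
$L^1_{\rm loc}$ to a subharmonic function $v$. Along it,
$\limsup\max_Kv_k\le\max_Kv$ for every compact $K$. By (c), this applies to
every subsequence of $v_k$. Any limit satisfies $v\le V$, and we show that
$v=V$ almost everywhere.

By (c), $v(\sigma_j)=V(\sigma_j)$ for all $j$. As $v$ is upper semicontinuous,
$v=V$ on $\FD_0$.

The complement of $\mathcal S\cup\mathcal L$ in the cylinder $\{y>e/2\}/\Z$ has
two components. We have $V=-y/e$ on the lower one and $V=-\log|\tau|$ on the
upper one. Both are harmonic, so by the maximum principle it suffices to find
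one point with $v=V$ in each component. For $1\le n\le n_1$, (a) gives
\[
\max_x|g_L(x+iy)|\ge|a(n)|e^{-2\pi ny}=\bar r(n)e^{-2\pi ny}.
\]
Taking $y=2$ and $n=n_1$ shows that $\max_xv(x+2i)\ge-2/e$, which provides a
point in the lower component. Taking $y=4$ and $n=\lfloor k/8\pi\rfloor$ shows,
by \eqref{rbar}, that $\max_xv(x+4i)\ge-\log4$. This forces $v(4i)=V(4i)$.

Hence $v_k\to V$ in $L^1_{\rm loc}(\HH)$. The counting measure of the zeros is
$\frac k{2\pi}\Delta v_k$, where $\Delta=\partial_x^2+\partial_y^2$. After
multiplication by $12/k$, it converges vaguely to $\frac6\pi\Delta V$.

\emph{The measure.} On $\mathcal G$ we have $\Delta V=1/(2y^2)$, and $V$ is
$C^1$ across $y=e/2$. Across $\mathcal L$, the normal derivative of $V$ jumps
by $1/(y^2+\frac14)$. Across $\mathcal S$ it jumps by $|\psi'(\tau)|$, where
$\psi(\tau)=\log\tau+i\tau/e$. There are no atoms, since $V$ is locally
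bounded. Thus $\frac6\pi\Delta V=\mu$.

Put $\alpha=\arctan(1/(2y_1))$. The masses of $\FD_0$ and $\mathcal L$ are
$1-6/(\pi e)$ and $12\alpha/\pi$. On each half of $\mathcal S$, the function
$\psi$ is purely imaginary, and $\im\psi$ changes monotonically by
$1/(2e)-\alpha$. So $\mathcal S$ has mass $6/(\pi e)-12\alpha/\pi$, and $\mu$
has total mass one. By the valence formula, the normalized counting measures
have mass at most one. No mass can therefore escape to the cusp, and the
convergence holds for all bounded continuous $h$. \qed

\subsection{Proof of Proposition~\ref{prop:theta}}
We follow the argument of \cite{RSD}. For $\pi/2\le\theta\le2\pi/3$, the
function $e^{ik\theta/2}\Theta_L(e^{i\theta})$ is real, and the defining series
of $E_k$ gives
\[
|e^{ik\theta/2}E_k(e^{i\theta})-2\cos(k\theta/2)|\le1+o(1).
\]
By Lemma~\ref{lem:cov}, $\E|g_L|^2\ll3^{-k/2}$ on $\mathcal C$. So with
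probability $1-O(k\,3^{-k/2})$ we have $|g_L(e^{i\theta})|\le\frac12$ at all
the points $\theta=2\pi j/k$, $k/4\le j\le k/3$. Then
$e^{ik\theta/2}\Theta_L(e^{i\theta})$ alternates in sign at these points. This
produces $\lfloor k/12\rfloor$ zeros in the interior of $\mathcal C$. By the
valence formula, the only other possible zero is $e^{2\pi i/3}$. \qed

\end{document}
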